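\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\zC}{\mathbb{C}}
\newcommand{\zR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cb}{\mathbf{c}_{\mathfrak b}}
\newcommand{\nb}[1]{\|#1\|_{\mathfrak b}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The constant of analyticity of real $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the constant of analyticity of every real $L_p$ space of dimension at least two, for all $1\le p\le\infty$. It is the minimum of the $\ell_p^2$ norm on the Euclidean unit circle divided by its geometric mean on that circle, and the Schatten class $S_p$ has the same constant. More generally, this number is a lower bound for the constant of any space whose planes embed isometrically in $L_p$, with equality exactly when the space contains almost isometric copies of $\ell_p^2$. The endpoint $p=1$ is the optimal universal bound found recently by Mu\~noz-Fern\'andez and Rodr\'iguez-Vidanes.
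\end{abstract}

\maketitle

\section{Introduction}

This work concerns the loss of uniform convergence that can occur when a real power series is expanded again about a different point. We begin with the notions needed to measure this loss.

Let $X$ be a real Banach space. A \textbf{continuous $n$-homogeneous polynomial} on $X$ is the restriction to the diagonal of a continuous $n$-linear form. These polynomials form the space $\mathcal P(^nX)$, with norm $\|P\|=\sup\{|P(x)|:\|x\|\le1\}$. A function $f$ is \textbf{analytic} at $a$ if
$$f(x)=\sum_{n=0}^\infty P_n(x-a),\qquad P_n\in\mathcal P(^nX),$$
uniformly on some ball about $a$. The \textbf{radius of uniform convergence} of this series is
$$R(f,a)=\liminf_{n\to\infty}\|P_n\|^{-1/n},$$
and we put $R(f,a)=0$ if there is no such expansion. When $R(f,0)=1$, the \textbf{radius of analyticity} of the sum of the series about the origin is
$$R_A(f,0)=\inf\{\|a\|+R(f,a):\|a\|<1\}.$$
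Background can be found in \cite{HJ}. On complex Banach spaces and on real Hilbert spaces the two radii agree. For other spaces their ratio is governed by the following constant (see \cite{BRS,Ng}).

\begin{defi}
The \textbf{constant of analyticity} of a real Banach space $X$ is
$$\A(X)=\inf\{R_A(f,0): f \text{ is a power series on $X$ with } R(f,0)=1\}.$$
\end{defi}

After earlier estimates by A. E. Taylor \cite{Ta} and T. Nguyen \cite{Ng}, the bound $\A(X)\ge1/\sqrt2$ was proved by P. H\'ajek and M. Johanis \cite{HJ} and by M. K. Papadiamantis and Y. Sarantopoulos \cite{PS}. The first space with $\A(X)<1$ was found by J. T. Rodr\'iguez \cite[Theorem 2.1]{Ro}, who showed that
\begin{equation}\label{eq:Ro}
\frac1{\cb(\ell_1^2)}\le\A(\ell_1^2)\le\frac12+\frac1{2\cb(\ell_1^2)}<1,
\end{equation}
where $\cb$ is the complexification constant defined in Section \ref{sec:main}. Recently, G. A. Mu\~noz-Fern\'andez and D. L. Rodr\'iguez-Vidanes \cite{MR} proved that the first inequality in \eqref{eq:Ro} is an equality. They expressed $1/\A(X)$ as a supremum over pairs of vectors of $X$ and deduced that
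$$\sqrt2\,e^{-2G/\pi}\le\A(X)\le1,$$
where $G$ is Catalan's constant. The lower value is taken exactly by the spaces containing almost isometric copies of $\ell_1^2$, and the upper value exactly by Hilbert spaces. Among the $L_p$ spaces this settles $p=1,2,\infty$. As far as we know, the constant had not been computed for any space lying strictly between the two extremes.

Here we solve the extremal problem for all $p$. We show that every real $L_p$ space of dimension at least two has constant of analyticity
\begin{equation}\label{eq:alpha}
\alpha_p=\min\big\{1,2^{\frac1p-\frac12}\big\}\,e^{-M_p},\qquad
M_p=\frac2\pi\int_0^{\pi/2}\log\|(\cos\theta,\sin\theta)\|_p\,d\theta .
\end{equation}
For example,
$$\alpha_1=\alpha_\infty=\sqrt2\,e^{-2G/\pi},\qquad \alpha_2=1,\qquad \alpha_4=\sqrt{2\sqrt2-2},\qquad \alpha_6=\sqrt[3]{2/3}.$$
The formula of \cite{MR} is our starting point, and it gives $\A(L_p)\le\alpha_p$ at once. The work lies in the opposite inequality. We show that an extremal pair of vectors can be taken among the contact points of the unit circle of a plane with a circumscribed ellipse. For $p>2$ we exploit this contact through a sharpened form of Hanner's inequality. For $p<2$ we combine it with Hanner's inequality and an entropy estimate.

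\section{Main result}\label{sec:main}

All Banach spaces below are real and have dimension at least two, and a \textbf{plane} is a space or subspace of dimension two. On $\widetilde X=X\oplus iX$ we consider \textbf{Bochnak's norm}
$$\nb{w}=\inf\Big\{\sum_j|\lambda_j|\,\|x_j\|: w=\sum_j\lambda_jx_j,\ \lambda_j\in\zC,\ x_j\in X\Big\},$$
which extends the norm of $X$. Each $P\in\mathcal P(^nX)$ has a unique complex extension $\widetilde P$ to $\widetilde X$ (see \cite{MST}), and the \textbf{complexification constant} of $X$ is
$$\cb(X)=\limsup_{n\to\infty}\ \sup\big\{\nb{\widetilde P}^{1/n}:P\in\mathcal P(^nX),\ \|P\|\le1\big\}.$$
For $u,v\in X$ put
$$\Psi(u+iv)=\exp\Big(\frac1\pi\int_0^\pi\log\big(2\|u\cos\theta+v\sin\theta\|\big)\,d\theta\Big).$$
Clearly $\Psi(\overline w)=\Psi(w)$. By \cite[Lemma 2.1 and Theorem 3.1]{MR}, $\Psi$ is continuous, $\Psi(\lambda w)=|\lambda|\Psi(w)$ for $\lambda\in\zC$, $\Psi(x)=\|x\|$ for $x\in X$, and
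\begin{equation}\label{eq:MR}
\Psi(w)=\sup_{n\ge1}\ \sup_{P\in\mathcal P(^nX),\ \|P\|\le1}|\widetilde P(w)|^{1/n},
\qquad \cb(X)=\sup_{\nb{w}\le1}\Psi(w).
\end{equation}
For planes, the first formula goes back to M. Baran \cite{Ba}.

We say that $X$ \textbf{contains almost isometric copies} of $\ell_p^2$ if it has planes whose Banach--Mazur distance to $\ell_p^2$ is arbitrarily close to one. The Schatten class $S_p$ is regarded as a real Banach space.

\begin{thm}\label{thm:main}
Let $1\le p\le\infty$, and suppose that every plane of $X$ is isometric to a subspace of an $L_p$ space. Then
$$\A(X)\ge\alpha_p,$$
with equality if and only if $X$ contains almost isometric copies of $\ell_p^2$. In particular, whenever $\dim L_p(\mu)\ge2$,
$$\A(L_p(\mu))=\A(S_p)=\A(\ell_p^2)=\frac1{\cb(\ell_p^2)}=\alpha_p .$$
\end{thm}

We first reduce the theorem to an integral inequality on a plane. Then we prove that inequality, separately for $p>2$ and $p<2$. The first lemma is the formula of \cite[Theorem 7.1]{MR}, and we recall its short proof in the form we use.

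\begin{lem}\label{lem:B}
We have $\A(X)=1/B_2(X)$, where
$$B_2(X)=\sup\{\Psi(a+\zeta y): a,y\in X,\ \|a\|+\|y\|\le1,\ |\zeta|=1\}.$$
\end{lem}

\begin{proof}
Let $f=\sum P_n$ have $R(f,0)=1$, and suppose that $r>0$ and $\varrho=B_2(X)(\|a\|+r)<1$. By \eqref{eq:MR}, $|\widetilde P_n(a+\zeta y)|\le\|P_n\|\varrho^n$ for $\|y\|\le r$ and $|\zeta|=1$. By Cauchy's estimates, the $j$-homogeneous part of $y\mapsto P_n(a+y)$ has norm at most $\|P_n\|\varrho^nr^{-j}$. Summing over $n$ gives $R(f,a)\ge r$. Hence $\A(X)\ge1/B_2(X)$.

For the converse we may assume $B_2(X)>1$. Suppose that $\|a\|+\|y\|<1$, $|\zeta|=1$ and $\Psi(a+\zeta y)>1$. By \eqref{eq:MR}, after shrinking $a$ and $y$ by a common factor, there is a norm one homogeneous polynomial $P$ such that $\omega=\widetilde P(a+\zeta y)$ has modulus one. The function $f=1/((P-\omega)(P-\overline\omega))$ is a real power series in $P$ with $R(f,0)=1$. The rational function $t\mapsto f(a+ty)$ has a pole at $\zeta$, so $R(f,a)\le\|y\|$. Thus $\A(X)\le\|a\|+\|y\|$, and taking the infimum gives $\A(X)\le1/B_2(X)$.
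\end{proof}

On $\ell_p^2$ we have $\Psi(\frac12,\frac i2)=e^{M_p}$, and
$$\big(\tfrac12,\tfrac i2\big)=\tfrac12(1,0)+\tfrac i2(0,1)=\tfrac{1+i}4(1,1)+\tfrac{1-i}4(1,-1).$$
The norms of the two summands add up to $1$ in the first representation and to $2^{1/p-1/2}$ in the second. Therefore
\begin{equation}\label{eq:easy}
B_2(\ell_p^2)\ge1/\alpha_p .
\end{equation}
Note also that $\alpha_p<1$ for $p\ne2$, since $\alpha_p$ is the minimum of a non-constant positive continuous function divided by its geometric mean.

The next lemma locates the extremal pairs. For related results on $\cb$ in fixed dimension see \cite[Section 5.3]{MR}. What we need from it is the contact condition \eqref{eq:contact}.

\begin{lem}\label{lem:contact}
For every plane $Y$ we have $B_2(Y)=\cb(Y)$. If $B_2(Y)>1$, there are linearly independent unit vectors $a,b\in Y$ and numbers $x_0\in\zR$, $\phi\in(0,\pi/2]$ such that
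$$B_2(Y)=\frac{\Psi(a+e^{x_0+i\phi}b)}{1+e^{x_0}}$$
and, with $c=\cos\phi$,
\begin{equation}\label{eq:contact}
\|\xi a+\eta b\|^2\ge\xi^2+2c\,\xi\eta+\eta^2\qquad(\xi,\eta\in\zR).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:MR}, $B_2(Y)\le\cb(Y)=\Psi(w_0)$ for some $w_0$ with $\nb{w_0}=1$. Choose a complex linear functional $L$ of norm one with $L(w_0)=1$, and let
$$K=\{w:\nb w\le1,\ L(w)=1\}.$$
This is a compact convex subset of a complex affine line. Let $\partial K$ be its boundary in that line. The maximum modulus principle, applied to each $\widetilde P$ in \eqref{eq:MR}, gives $\Psi(w_0)\le\max_{\partial K}\Psi$. So $\Psi(w)=\cb(Y)$ for some $w\in\partial K$.

A boundary point of a planar compact convex set is a convex combination of two extreme points. Moreover, $K$ is a face of the unit ball of $\widetilde Y$, which is the convex hull of $\{\lambda y:|\lambda|=1,\ y\in Y,\ \|y\|=1\}$. Hence
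$$w=\tau\lambda_1a+(1-\tau)\lambda_2b,\qquad L(\lambda_1a)=L(\lambda_2b)=1,$$
where $0\le\tau\le1$, $|\lambda_1|=|\lambda_2|=1$ and $a,b$ are unit vectors of $Y$. This proves $\cb(Y)\le B_2(Y)$. If $\lambda_2/\lambda_1=e^{i\phi}$, then
$$\|\xi a+\eta b\|\ge|L(\xi a+\eta b)|=|\xi+e^{-i\phi}\eta|,$$
which is \eqref{eq:contact}.

If $B_2(Y)>1$, then $w$ is not a complex multiple of a real vector. So $0<\tau<1$, $\sin\phi\neq0$, and $a,b$ are independent. Put $e^{x_0}=(1-\tau)/\tau$. Changing the signs of $b$ and $\lambda_2$ if necessary, we have $\cos\phi\ge0$. Since $\Psi(\overline w)=\Psi(w)$, we may also take $\sin\phi>0$.
\end{proof}

Let $a,b$ be any independent vectors and $z=e^{x_0+i\phi}$, with $0<\phi<\pi$ and $c=\cos\phi$. The substitution $t=\operatorname{Re}z+\operatorname{Im}z\,\tan\theta$ and the identity $\int_0^\pi\log|2\cos\theta|\,d\theta=0$ show that $\log\Psi(a+zb)$ is the Poisson integral at $z$ of $t\mapsto\log\|a+tb\|$. The Poisson integral at $z$ of $\log|t+e^{i\phi}|$ is $\log|z+e^{i\phi}|=\log(1+e^{x_0})$. Subtracting and putting $t=\pm e^x$, we obtain
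\begin{equation}\label{eq:poisson}
\log\frac{\Psi(a+zb)}{1+e^{x_0}}=\frac{\sqrt{1-c^2}}{2\pi}\int_\zR\left(\frac{h_+(x)}{\cosh(x-x_0)-c}+\frac{h_-(x)}{\cosh(x-x_0)+c}\right)dx,
\end{equation}
where
$$h_\pm(x)=\frac12\log\frac{\|a\pm e^xb\|^2}{1\pm2ce^x+e^{2x}}.$$
Condition \eqref{eq:contact} says that $h_\pm\ge0$. We will also use the functions
$$k(x)=\frac1{\pi\cosh x},\qquad \Lambda_r(x)=\log\|(e^{x/2},e^{-x/2})\|_r=\frac1r\log\Big(2\cosh\frac{rx}2\Big).$$
The substitution $\tan\theta=e^x$ carries the measure $\frac2\pi\,d\theta$ on $(0,\pi/2)$ to $k(x)\,dx$.

\medskip

We now treat $2<p<\infty$. Write $\xi^{\langle p-1\rangle}=|\xi|^{p-2}\xi$. Adding the following estimate for $t$ and $-t$ gives Hanner's inequality \cite{Ha} for the pair $a,tb$. Like the proof of that inequality in \cite{BCL}, ours integrates a pointwise bound.

\begin{lem}\label{lem:hanner}
Let $2<p<\infty$, and let $a,b$ be unit vectors of $L_p(\mu)$ such that $\int a^{\langle p-1\rangle}b\,d\mu=\int a\,b^{\langle p-1\rangle}d\mu=c$. Then, for every $t\in\zR$,
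$$\|a+tb\|^p\le\frac{1+c}2|1+t|^p+\frac{1-c}2|1-t|^p .$$
\end{lem}

\begin{proof}
We may assume $t\ne0$. Consider
$$F_t(\xi,\eta)=A_1|\xi|^p+A_2\,\xi^{\langle p-1\rangle}\eta+A_3\,\xi\eta^{\langle p-1\rangle}+A_4|\eta|^p-|\xi+t\eta|^p,$$
with coefficients chosen so that $F_t$ and its gradient vanish on the lines $\xi=\pm\eta$. By homogeneity, this means
$$A_1+A_4\pm(A_2+A_3)=|1\pm t|^p,\qquad pA_1\pm\big((p-1)A_2+A_3\big)=p(1\pm t)^{\langle p-1\rangle}.$$
This system has a unique solution because $p\ne2$. It suffices to prove $F_t\ge0$. Indeed, integrating $F_t(a,b)$ then gives $\|a+tb\|^p\le A_1+A_4+c(A_2+A_3)$, which is the assertion. By uniqueness, $F_t(\xi,\eta)=|t|^pF_{1/t}(\eta,\xi)$. So we only need to show, for every $t\neq0$, that $\varphi(\xi)=F_t(\xi,1)$ is non-negative for $|\xi|\ge1$.

Put $m=p-2$ and $A=mA_2/p$. The derivative $\varphi'$ is locally absolutely continuous, and
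$$\varphi''(\xi)=p(p-1)\big(|\xi|^m(A_1+A/\xi)-|\xi+t|^m\big)\qquad(\xi\ne0).$$
As $\varphi$ and $\varphi'$ vanish at $\pm1$, it is enough to prove $\varphi''(\xi)\ge0$ for $|\xi|\ge1$. This follows from
\begin{equation}\label{eq:affine}
A_1+Au\ge|1+tu|^m\qquad(|u|\le1).
\end{equation}
To prove \eqref{eq:affine}, let $\nu$ be the probability measure $\frac12(1+u\xi)\,d\xi$ on $[-1,1]$. Integration by parts gives $\int\varphi''\,d\nu=0$, that is,
$$A_1+Au=(m+1)\int|\xi+t|^m\,d\nu(\xi).$$
Let $T=|1+tu|$ and $J_r=\{\xi\in[-1,1]:|\xi+t|\le r\}$. If $J_r$ is non-empty, it is an interval with centre $-t_0$ and radius $r_0$, where $|t_0|\le1$ and $|t-t_0|\le r-r_0$. Then $\nu(J_r)=r_0(1-ut_0)\le1$, and so
$$T\nu(J_r)\le\big(1+ut_0+|t-t_0|\big)\nu(J_r)\le r_0(1-u^2t_0^2)+|t-t_0|\le r .$$
If $T=0$, then \eqref{eq:affine} is clear. Otherwise it follows from
$$\int|\xi+t|^m\,d\nu\ge\int_0^Tmr^{m-1}\Big(1-\frac rT\Big)dr=\frac{T^m}{m+1}.\qedhere$$
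\end{proof}

\begin{prop}\label{prop:large}
Let $2<p<\infty$ and let $Y$ be a plane of $L_p(\mu)$. Then $B_2(Y)\le1/\alpha_p$, with equality only if $Y$ is isometric to $\ell_p^2$.
\end{prop}

\begin{proof}
We may assume $B_2(Y)>1$ and take $a,b,x_0,\phi,c$ from Lemma \ref{lem:contact}. The two sides of \eqref{eq:contact} agree at $(1,0)$ and $(0,1)$, so their gradients agree there. This is the hypothesis of Lemma \ref{lem:hanner}. With $\lambda=(1+c)/2$, it follows that $\|a+tb\|\le\|a^*+tb^*\|_p$ for all $t$, where
$$a^*=\big(\lambda^{1/p},(1-\lambda)^{1/p}\big),\qquad b^*=\big(\lambda^{1/p},-(1-\lambda)^{1/p}\big)$$
are vectors of $\ell_p^2$. Thus $h_\pm\le h_\pm^*$, where $h^*_\pm$ are the functions associated with $a^*,b^*$ and $c$. Writing $\tau=|\tanh(x/2)|$, we have
$$h_+^*(x)=\frac1p\log\big(\lambda+(1-\lambda)\tau^p\big)-\frac12\log\big(\lambda+(1-\lambda)\tau^2\big),$$
and $h_-^*$ is obtained by exchanging $\lambda$ and $1-\lambda$. Differentiating and using $\tau^p\le\tau^2$, we see that these expressions decrease with $\tau\in[0,1]$.

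Hence $h^*_\pm$ and $1/(\cosh x\mp c)$ are non-negative, even, and decreasing in $|x|$. For two such functions, $\int g_1(x)g_2(x-x_0)\,dx$ is largest at $x_0=0$, because their superlevel sets are concentric intervals. By \eqref{eq:poisson},
$$B_2(Y)\le\tfrac12\Psi(a^*+e^{i\phi}b^*)=\Psi\big(\lambda^{1/r},-i(1-\lambda)^{1/r}\big),\qquad \frac1r=\frac1p+\frac12,$$
where we used $\lambda=\cos^2(\phi/2)$.

It remains to maximize $\Psi(\xi,-i\eta)$ on $\ell_p^2$ over $\xi,\eta>0$ with $\xi^r+\eta^r=1$. Put $\eta/\xi=e^v$, so that $\sqrt{\xi\eta}=e^{-\Lambda_r(v)}$. For $\tan\theta=e^x$ we have
$$\|(\xi\cos\theta,\eta\sin\theta)\|_p=\sqrt{\xi\eta\cos\theta\sin\theta}\;e^{\Lambda_p(x+v)},$$
and $\log(2\sqrt{\cos\theta\sin\theta})$ has mean zero on $(0,\pi/2)$. Therefore
$$\log\Psi(\xi,-i\eta)=g(v):=(k*\Lambda_p)(v)-\Lambda_r(v).$$
The Fourier transforms of $k$ and of $\Lambda_r''(x)=\frac r4\sech^2(rx/2)$ are $\sech(\pi\omega/2)$ and $(\pi\omega/r)/\sinh(\pi\omega/r)$. So, with $u=\pi|\omega|$,
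$$\widehat{g''}(\omega)=\frac{u/p}{\cosh(u/2)\sinh(u/p)}-\frac{u/r}{\sinh(u/r)}
=\frac{u/p}{\sinh(u/r)}\left(\frac{\tanh(u/2)}{\tanh(u/p)}-\frac p2\right).$$
This is non-positive, since $\tanh$ is concave on $[0,\infty)$ and $p>2$. As $g$ is even, Fourier inversion gives
$$g(v)-g(0)=\frac1{2\pi}\int_\zR\frac{1-\cos\omega v}{\omega^2}\,\widehat{g''}(\omega)\,d\omega\le0 .$$
Consequently $B_2(Y)\le e^{g(0)}=2^{1-1/r}e^{M_p}=1/\alpha_p$. If equality holds, then $h_\pm=h_\pm^*$. In that case $\|a+tb\|=\|a^*+tb^*\|_p$ for all $t$, and $Y$ is isometric to $\ell_p^2$.
\end{proof}

We turn to $1\le p<2$, and put $\ve=\frac1p-\frac12\in(0,\frac12]$. Define $D:[0,1]\to\zR$ by
\begin{equation}\label{eq:D}
\log\|(\xi,\eta)\|_p=\frac12\log(\xi^2+\eta^2)+D\Big(\frac{2|\xi\eta|}{\xi^2+\eta^2}\Big).
\end{equation}
Then $D(0)=0$, $D(1)=\ve\log2$, and
$$D(\sech x)=\Lambda_p(x)-\Lambda_2(x),\qquad M_p=\int_\zR k(x)D(\sech x)\,dx .$$
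For $0\le v<1$ and $|y|<1$ let
$$\Gamma_v(y)=\frac{1+v}4\log(1+y)+\frac{1-v}4\log(1-y),\qquad\text{so that}\quad\Gamma_v'(y)=\frac{v-y}{2(1-y^2)}.$$
We use two known scalar inequalities. The first is Clarkson's inequality \cite{Cl}: if $1<p<2$ and $q=p/(p-1)$, then
\begin{equation}\label{eq:clarkson}
\Big(\frac{|\xi+\eta|^q+|\xi-\eta|^q}2\Big)^{1/q}\le\|(\xi,\eta)\|_p .
\end{equation}
The second is Tops\o e's power-type bound for the binary entropy \cite{To}. In terms of $\kappa(v)=2\Gamma_v(v)\in[0,\log 2)$, it reads
\begin{equation}\label{eq:topsoe}
1-\frac{\kappa(v)}{\log2}\le(1-v^2)^{1/\log4}.
\end{equation}

\begin{lem}\label{lem:D}
Let $0\le c<1$, $0<s\le1$ and $|y|<1$, and put
$$\gamma(s)=\min\Big\{\frac12,\ \frac1{2\log(1+s)}-\frac12\Big\}>0 .$$
\begin{enumerate}
\item[(i)] The function $(1+v)D'(v)$ is positive and non-decreasing on $(0,1)$, and $D(s)\le\ve\log(1+s)$.
\item[(ii)] $D(cs)\ge c^2D(s)$.
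\item[(iii)] $D(s)/(4\gamma(s))\le\frac78\ve s$.
\item[(iv)] $\displaystyle D(s)-D(|y|)+\Gamma_{cs}(y)-\Gamma_{cs}(cs)\le\frac{1-c^2s^2}{\sqrt{1-c^2}}\,(1-c^2)^{\gamma(s)}D(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vartheta=p/2\in[\frac12,1)$ and $v=\sech x$ with $x>0$. Differentiating $D(\sech x)=\Lambda_p(x)-\Lambda_2(x)$ gives
\begin{align*}
2(1+v)D'(v)&=\frac{\sinh((1-\vartheta)x)}{\sinh(x/2)}\cdot\frac{\cosh(x/2)}{\cosh\vartheta x},\\
\frac{2D'(v)}v&=\frac{\sinh((1-\vartheta)x)}{\tanh x}\cdot\frac{\cosh x}{\cosh\vartheta x}.
\end{align*}
Both factors in the first line are non-increasing in $x$. Hence $D$ is a convex function of $\log(1+v)$, and comparison with the chord proves (i). Both factors in the second line increase with $x$. Hence $D'(cv)\ge cD'(v)$ for $c>0$, and integration proves (ii).

Write $l=\log(1+s)$. By (i), for (iii) it suffices to show $l/(4s\gamma(s))\le7/8$. If $l\le\frac12$, this quotient is at most $\frac12$. Otherwise $s>\sqrt e-1$, and since $\log(1+s)/s$ decreases,
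$$\frac ls\cdot\frac1{4\gamma(s)}\le\frac1{2(\sqrt e-1)}\cdot\frac{\log2}{2(1-\log2)}<0.771\cdot1.13<\frac78 .$$

For (iv), put $v=cs$. If $p>1$, Jensen's inequality and \eqref{eq:clarkson} with $\xi\pm\eta=\sqrt{1\pm y}$ give
$$q\Gamma_v(y)-\kappa(v)=\sum_\pm\frac{1\pm v}2\log\frac{(1\pm y)^{q/2}}{1\pm v}\le\log\sum_\pm\frac{(1\pm y)^{q/2}}2\le qD(|y|).$$
Thus $\Gamma_v(y)\le D(|y|)+(\frac12-\ve)\kappa(v)$. This also holds for $p=1$, where $D(|y|)=\frac12\log(1+|y|)$. So the left side of (iv) is at most $D(s)-\ve\kappa(v)$. By (i), Bernoulli's inequality and \eqref{eq:topsoe},
$$D(s)-\ve\kappa(v)\le D(s)\Big(1-\frac{\kappa(v)}l\Big)\le D(s)\Big(1-\frac{\kappa(v)}{\log2}\Big)^{\frac{\log2}l}\le D(s)(1-c^2s^2)^{\frac1{2l}}.$$
Finally, $(1-c^2s^2)^{\frac1{2l}-1}\le(1-c^2)^{\gamma(s)-\frac12}$, as one sees by considering $l\le\frac12$ and $l>\frac12$ separately.
\end{proof}

Hanner's inequality \cite{Ha} states that, for $1\le p\le 2$ and $u,v\in L_p(\mu)$,
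\begin{equation}\label{eq:hanner}
(\|u\|+\|v\|)^p+\big|\|u\|-\|v\|\big|^p\le\|u+v\|^p+\|u-v\|^p .
\end{equation}
This is the only property of $L_p$ that we need in this range. It bounds the integrand of \eqref{eq:poisson}, up to an error that vanishes when $x_0=0$.

\begin{lem}\label{lem:point}
Let $Y$ be a plane satisfying \eqref{eq:hanner}, and let $a,b\in Y$ be unit vectors satisfying \eqref{eq:contact} with $0\le c<1$. Fix $x\in\zR$ and $0<\sigma\le1$, and put $s=\sech x$. Then
$$H:=\frac{\sqrt{1-c^2}}2\left(\frac{h_+(x)}{1-c\sigma}+\frac{h_-(x)}{1+c\sigma}\right)\le D(s)+\ve s(s-\sigma)^2\cdot\begin{cases}7/8&\text{if }\sigma\le s,\\ 1/2&\text{if }\sigma>s.\end{cases}$$
If $\sigma=s$, then moreover $H\le(1-c^2)^{\gamma(s)}D(s)$.
\end{lem}

\begin{proof}
Let $t=e^x$, and define $\beta\in\zR$ and $y\in(-1,1)$ by
\begin{equation}\label{eq:beta}
\|a\pm tb\|^2=e^{2\beta}(1+t^2)(1\pm y).
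\end{equation}
Then $h_\pm=\beta+\frac12\log\frac{1\pm y}{1\pm cs}$. By \eqref{eq:D}, inequality \eqref{eq:hanner} for the vectors $(a\pm tb)/2$ says that
\begin{equation}\label{eq:hb}
\beta\le D(s)-D(|y|).
\end{equation}
Hence, for $0\le v<1$,
\begin{equation}\label{eq:E}
E(v):=\frac{1+v}2h_++\frac{1-v}2h_-\le D(s)-D(|y|)+\Gamma_v(y)-\Gamma_v(cs).
\end{equation}
Put $\Delta=|s-\sigma|$. The smaller of the two numbers $(1\pm cs)(1\mp c\sigma)$ is $1-c\Delta-c^2s\sigma$. Since $h_\pm\ge0$,
\begin{equation}\label{eq:H}
H\le\frac{\sqrt{1-c^2}\,E(cs)}{1-c\Delta-c^2s\sigma}.
\end{equation}
We will also use that, for $0<\gamma\le1$,
\begin{equation}\label{eq:square}
(1-c^2)^\gamma(1+c\Delta)\le1-\gamma c^2+c\Delta\le1+\frac{\Delta^2}{4\gamma}.
\end{equation}

\emph{Case 1: $\sigma\le s$.} The denominator in \eqref{eq:H} is $(1-cs)(1+c\sigma)$. By \eqref{eq:E} and Lemma \ref{lem:D}(iv),
$$H\le(1-c^2)^{\gamma(s)}\,\frac{1+cs}{1+c\sigma}\,D(s)\le(1-c^2)^{\gamma(s)}(1+c\Delta)D(s).$$
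This proves the assertion for $\sigma=s$. The main bound follows from \eqref{eq:square} and Lemma \ref{lem:D}(iii).

\emph{Case 2: $\sigma>s$ and $y\ge cs$.} Since $\Gamma_{cs}$ is largest at $cs$, \eqref{eq:E} and Lemma \ref{lem:D}(ii) give $E(cs)\le D(s)-D(cs)\le(1-c^2)D(s)$. Also $s\sigma\le1-\Delta$, so the denominator in \eqref{eq:H} is at least $(1-c)(1+c-c\Delta)$. Therefore
$$H\le\sqrt{1-c^2}\,\frac{1+c}{1+c-c\Delta}\,D(s)\le\sqrt{1-c^2}\,(1+c\Delta)D(s).$$
We conclude by \eqref{eq:square} and $D(s)\le\ve s$.

\emph{Case 3: $\sigma>s$ and $y<cs$.} We show that $H\le D(s)$. Write $\Gamma=\Gamma_{c\sigma}$ and $T=(1-c^2\sigma^2)/\sqrt{1-c^2}$, so that $H=E(c\sigma)/T$. By \eqref{eq:E}, it suffices to prove $\psi(s)\ge0$, where
$$\psi(v)=D(|y|)-\Gamma(y)+\Gamma(cv)-(1-T)D(v).$$
If $y<0$, then $D(|y|)-\Gamma(y)\ge0$, and replacing $y$ by $0$ does not increase $\psi$. When $c=0$ this replacement gives $\psi=0$. So we may assume $c>0$ and $y=cv_0$ with $0\le v_0<s$.

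By Lemma \ref{lem:D}(ii) and $T\ge1-c^2$,
$$\psi(v_0)=D(cv_0)-(1-T)D(v_0)\ge0.$$
Lemma \ref{lem:D}(iv), with $\sigma$ in place of $s$, gives $\psi(\sigma)\ge0$. On $(0,\sigma)$ we have
$$(1+v)\psi'(v)=\frac{c^2}2\cdot\frac{\sigma-v}{1-v}\cdot\frac{1-v^2}{1-c^2v^2}-(1-T)(1+v)D'(v).$$
This is non-negative if $T\ge1$, and it is non-increasing if $T<1$, by Lemma \ref{lem:D}(i). In either case $\psi$ attains its minimum on $[v_0,\sigma]$ at an endpoint. Hence $\psi(s)\ge0$.
\end{proof}

The next lemma shows that moving $x_0$ away from zero lowers the main term by a definite amount, which will absorb the error.

\begin{lem}\label{lem:gain}
For every $x_0\in\zR$,
$$\int_\zR k(x-x_0)D(\sech x)\,dx\le M_p-\frac\ve\pi\Big(2-\frac\pi2\Big)(1-\sech x_0).$$
\end{lem}

\begin{proof}
Let $\delta(v)=\tanh v-\tanh(pv/2)$, which is positive for $v>0$. Differentiation verifies that
$$D(\sech x)=\frac12\int_{|x|}^\infty\delta(v)\,dv,\qquad\int_{-v}^vk(x-x_0)\,dx=\frac2\pi\arctan\frac{\sinh v}{\cosh x_0}.$$
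By Fubini's theorem and the concavity of $\arctan$ on $[0,\infty)$,
\begin{align*}
M_p-\int_\zR k(x-x_0)D(\sech x)\,dx&=\frac1\pi\int_0^\infty\delta(v)\Big(\arctan\sinh v-\arctan\frac{\sinh v}{\cosh x_0}\Big)dv\\
&\ge\frac{1-\sech x_0}\pi\int_0^\infty\delta(v)\frac{\sinh v}{\cosh^2v}\,dv .
\end{align*}
Integration by parts shows that the last integral is $I(1)-I(2/p)$, where
$$I(r)=\int_0^\infty\sech^2v\,\sech(rv)\,dv .$$
Since $2/p=1+2\ve$, it suffices to prove that
$$\Theta(r)=I(1)-I(r)-(r-1)(1-\pi/4)$$
is non-negative on $[1,2]$. Direct integration gives $I(1)=\pi/4$, $I(2)=\pi/2-1$ and $I'(1)=-\pi/12$. So $\Theta(1)=\Theta(2)=0$ and $\Theta'(1)=\pi/3-1>0$. Moreover,
$$-I'(e^t)=\int_\zR e^{2u}\sech^2(e^u)\,\sech(e^{u+t})\tanh(e^{u+t})\,du .$$
The functions $\sech(e^u)$ and $\tanh(e^u)$ are log-concave, since their logarithmic derivatives $-v\tanh v$ and $2v/\sinh2v$ decrease with $v=e^u$. The integrand is therefore log-concave in $(u,t)$. By Pr\'ekopa's theorem \cite{Pr} that marginals of log-concave functions are log-concave, $-I'(e^t)$ is log-concave in $t$. It follows that $\{r\in[1,2]:\Theta'(r)>0\}$ is an interval containing $1$. Thus $\Theta$ is first increasing and then non-increasing on $[1,2]$, and so $\Theta\ge0$ there.
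\end{proof}

\begin{prop}\label{prop:small}
Let $1\le p<2$ and let $Y$ be a plane satisfying \eqref{eq:hanner}. Then $B_2(Y)\le1/\alpha_p$, with equality only if $Y$ is isometric to $\ell_p^2$.
\end{prop}

\begin{proof}
We may assume $B_2(Y)>1$ and take $a,b,x_0,c$ from Lemma \ref{lem:contact}. Let $s=\sech x$ and $\sigma=\sech(x-x_0)$, and let $H$ be as in Lemma \ref{lem:point}. The reflection $x\mapsto x_0-x$ exchanges $s$ and $\sigma$, so $s\sigma(s-\sigma)^2$ has the same integral over $\{\sigma<s\}$ as over $\{\sigma>s\}$. The mean of $7/8$ and $1/2$ is $11/16$. Hence \eqref{eq:poisson} and Lemma \ref{lem:point} give
\begin{equation}\label{eq:sum}
\log B_2(Y)=\frac1\pi\int_\zR\sigma H\,dx\le\frac1\pi\int_\zR\sigma D(s)\,dx+\frac{11\ve}{16\pi}\int_\zR s\sigma(s-\sigma)^2\,dx .
\end{equation}
Put $C=\cosh(x_0/2)$, $S=\sinh(x_0/2)$ and $u=x-x_0/2$. Then $s\sigma=1/(C^2+\sinh^2u)$ and $\sigma-s=2s\sigma S\sinh u$. Substituting $\sinh u=Cv$,
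\begin{align*}
\int_\zR s\sigma(s-\sigma)^2\,dx&=\frac{4S^2}{C^3}\int_\zR\frac{v^2\,dv}{(1+v^2)^3\sqrt{1+C^2v^2}}\le\frac{4S^2}{C^3}\int_\zR\frac{v^2\,dv}{(1+v^2)^{7/2}}\\
&=\frac{16S^2}{15C^3}=\frac8{15}\cdot\frac{2C^2-1}{C^3}\,(1-\sech x_0).
\end{align*}
The maximum of $(2C^2-1)/C^3$ is $\frac43\sqrt{2/3}<\frac{12}{11}$. So the last term of \eqref{eq:sum} is at most $\frac{2\ve}{5\pi}(1-\sech x_0)$. By Lemma \ref{lem:gain},
$$\log B_2(Y)\le M_p-\frac\ve\pi\Big(\frac85-\frac\pi2\Big)(1-\sech x_0)\le M_p=\log\frac1{\alpha_p},$$
because $\pi<16/5$.

Suppose that equality holds. Then $x_0=0$, so $\sigma=s$. The last assertion of Lemma \ref{lem:point} then forces $c=0$ and, by continuity, $H=D(s)$ for every $x$. In this case $H=\beta+\frac14\log(1-y^2)$, so \eqref{eq:hb} gives $y=0$ and $\beta=D(s)$. By \eqref{eq:beta} and \eqref{eq:D}, $\|a\pm tb\|=\|(1,t)\|_p$ for all $t>0$. Thus $Y$ is isometric to $\ell_p^2$.
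\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=2$ the space $X$ is a Hilbert space, and $\A(X)=1=\alpha_2$. For $p=1$, inequality \eqref{eq:hanner} is the triangle inequality, so Proposition \ref{prop:small} applies to every plane. This covers $p=\infty$ as well, since $\ell_\infty^2$ is isometric to $\ell_1^2$, and a rotation by $\pi/4$ in \eqref{eq:alpha} gives $\alpha_\infty=\alpha_1$. Therefore, for every $p\neq2$, Propositions \ref{prop:large} and \ref{prop:small} show that a plane $Y$ of an $L_p$ space satisfies $B_2(Y)\le1/\alpha_p$, with equality only if $Y$ is isometric to $\ell_p^2$. By \eqref{eq:easy}, $B_2(\ell_p^2)=1/\alpha_p$.

The definitions of $\Psi$ and $B_2$ give
$$B_2(X)=\sup\{B_2(Y):Y\text{ is a plane of }X\},\qquad B_2(Y)\le d(Y,Y')\,B_2(Y'),$$
where $d$ is the Banach--Mazur distance. By Lemma \ref{lem:B}, $\A(X)\ge\alpha_p$, and equality holds if $X$ contains almost isometric copies of $\ell_p^2$.

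Conversely, suppose that $\A(X)=\alpha_p$. By compactness, there are planes $Y_j\subseteq X$ converging in the Banach--Mazur distance to a plane $Y$ with $B_2(Y)=1/\alpha_p$. The plane $Y$ embeds isometrically in an $L_p$ space. This is automatic for $p=\infty$. For $p<\infty$, realize the $Y_j$ as a convergent sequence of norms on $\zR^2$. Each has the form $\|x\|_j^p=\int|\langle x,u\rangle|^p\,d\mu_j(u)$ for a positive measure $\mu_j$ on the unit circle. These measures have bounded mass, and a weak$^*$ limit point represents the norm of $Y$. Hence $Y$ is isometric to $\ell_p^2$, as required.

Finally, $L_p(\mu)$ and $S_p$ contain $\ell_p^2$ isometrically. For $p<\infty$, every real plane of $S_p$ is isometric to a subspace of an $L_p$ space, by a theorem of O. Hein\"avaara \cite{He}. So both spaces have constant $\alpha_p$. The identity $\A(\ell_p^2)=1/\cb(\ell_p^2)$ follows from Lemmas \ref{lem:B} and \ref{lem:contact}.
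\end{proof}

We close with some consequences. The norms $\|\cdot\|_p$ decrease with $p$, while the power means $2^{-1/p}\|\cdot\|_p$ on $\zR^2$ increase. Hence $\alpha_p$ increases continuously from $\sqrt2\,e^{-2G/\pi}$ to $1$ on $[1,2]$ and decreases back on $[2,\infty]$. The constant of analyticity is not preserved by duality. Indeed, for $1<p<2$ the two sides of \eqref{eq:clarkson} have geometric means $1/\alpha_q$ and $1/\alpha_p$ on the Euclidean unit circle, and the inequality is strict when $\eta/\xi$ is small and non-zero. Thus
$$\A(L_p(\mu))<\A(L_p(\mu)^*)\qquad(1<p<2).$$
Since $\cb$ coincides with the polarization constant on finite-dimensional real spaces \cite[Proposition 2.7]{DGR}, the theorem also shows that the polarization constant of real $\ell_p^2$ is $1/\alpha_p$.

Theorem \ref{thm:main} gives the infimum of $\|a\|+R(f,a)$ over all centres $a$. It does not give the best lower bound for $R(f,a)$ at each prescribed value of $\|a\|$. Our method does not reach that finer question, because Lemma \ref{lem:contact} chooses the norms of the two vectors along with their directions.

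\end{document}
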